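\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Setup}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
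\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}

\title{\bfseries Partial Regularity for the Euler Equations\\ at and beyond the Blow-Up Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a partial regularity theorem for the three-dimensional incompressible Euler equations. If the vorticity of a classical solution belongs to $L^1_tL^p_x$ for some $3<p<\infty$, or to $L^1_tL^{3,1}_x$, then the singular set at the blow-up time has measure zero, with a logarithmic bound on the volume of its neighborhoods. Regularity almost everywhere also survives the blow-up. Every bounded weak solution with smooth data and gradient in $L^1_tL^{3,1}_{x,\loc}$ is, at every time, smooth outside a closed null set.

Both results come from a necessary and sufficient regularity criterion that involves a single particle: the particle stays regular exactly when the pointwise Lipschitz constant of the velocity at its position is integrable in time.

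There are two consequences for axisymmetric flows. Without swirl no Sobolev hypothesis is needed, and the blow-up solutions of Bang and Cheskidov continue for all time as solutions that are smooth almost everywhere. With swirl, a singularity on the axis requires $u^r/r$ to be non-integrable in time.
\end{abstract}

\tableofcontents

\section{Introduction}

The incompressible Euler equations on $\R^3$ are
\begin{equation}\label{eq:euler}
 \partial_tu+u\cdot\nabla u+\nabla\pi=0,\qquad \Div u=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $u$ is the velocity and $\pi$ is the pressure. The vorticity $\omega=\curl u$ solves
\begin{equation}\label{eq:vort}
 \partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u .
\end{equation}
Classical solutions are now known to blow up. We ask how much of the fluid a singularity can affect, both when it forms and afterwards.

\subsection{Classical theory and continuation criteria}

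Data in $C^{1,\alpha}\cap L^2$ generate unique local classical solutions. By the theorem of Beale, Kato, and Majda \cite{BKM84}, such a solution continues past $T$ if $\omega\in L^1(0,T;L^\infty)$; see \cite{Che95} for the H\"older setting. Chae and Wolf \cite{CW18,CW22} localized criteria of this kind to a fixed ball. Their hypotheses control the velocity gradient or the vorticity throughout the ball. They do not apply when only an $L^p$ norm with $p<\infty$ is controlled.

\subsection{Singularity formation}

Elgindi \cite{Elg21} proved blow-up for axisymmetric flows without swirl in $C^{1,\alpha}$ with small $\alpha$, and C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZZ25} gave a multiscale construction. The full range $\alpha<1/3$ has since been reached; see \cite{Shk26,SWZZ26} and the references in \cite{BC26}. Bang and Cheskidov \cite{BC26} found one datum, smooth away from the origin, that lies in all of these spaces and blows up. They show that the singularity forms at the origin alone, and they announce a global weak continuation.

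For smooth data, unforced blow-up was obtained by OpenAI \cite{OAI26} and by Alp\"oge, Buckmaster, and Coiculescu \cite{ABC26}. Shao, Wei, and Zhang \cite{SWZ26} obtained it for axisymmetric flows with swirl, with a singularity located away from the axis.

These works describe particular solutions. They leave open whether a general singularity must be small in any sense, and whether any smoothness remains after it.

\subsection{Partial regularity and Lagrangian estimates}

For the Navier--Stokes equations such questions are answered by the theory of Scheffer and of Caffarelli, Kohn, and Nirenberg \cite{CKN82}. That theory relies on viscous smoothing, as does the local short-time regularity theorem of Jia and \v Sver\'ak \cite{JS14}. In an ideal fluid, regularity can only be inherited from the initial datum. A proof must therefore follow a particle for the whole time interval, while the pressure couples it to the singular part of the flow.

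For Sobolev vector fields, almost every trajectory can be controlled by maximal functions \cite{DL89,CDL08}. If the gradient lies in $L^p$ with $p>3$, or in $L^{3,1}$, almost every trajectory is even unique \cite{CC21,BCD21}. We use the same maximal function as these last two papers. The idea of rescaling a fluid equation along trajectories and summing by incompressibility appears, for Navier--Stokes, in the work of Vasseur \cite{Vas10} and Yang \cite{Yan22}. To our knowledge, no partial regularity theorem of the kind below was available for the Euler equations.

\subsection{Main results}

We work with two classes of solutions.

\begin{setup}[A classical solution]\label{setup:C}
Let $0<\alpha<1$ and $0<T<\infty$. Let
\[
 u\in L^\infty_\loc\bigl([0,T);C^{1,\alpha}(\R^3)\bigr)\cap L^\infty\bigl(0,T;L^2(\R^3)\bigr)
\]
be a continuous solution of \eqref{eq:euler}, with flow $X_t$. The singular set $S_T$ consists of the points $x$ such that $\sup_{t<T}\|\omega(t)\|_{C^\alpha(B_r(x))}=\infty$ for every $r>0$.
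\end{setup}

\begin{setup}[A bounded weak solution]\label{setup:W}
Let $u\in L^\infty(\R^3\times(0,T))$ and $\pi\in L^1_\loc(\R^3\times[0,T])$ solve \eqref{eq:euler} in the sense of distributions, with $u$ weak-$*$ continuous on $[0,T]$. A point of $\R^3\times[0,T]$ is regular if it has a relatively open neighborhood on which every spatial derivative of $u$ is bounded. The singular set $S(t)$ consists of the points $x$ such that $(x,t)$ is not regular.
\end{setup}

The sets $S_T$ and $S(t)$ are closed. Our first theorem describes what remains of the Beale--Kato--Majda criterion when $L^\infty$ is replaced by $L^p$.

\begin{theorem}[Partial regularity at the blow-up time]\label{thm:first}
Under Setup~\ref{setup:C}, let $Y=L^p(\R^3)$ with $3<p<\infty$, or let $Y=L^{3,1}(\R^3)$ and $p=3$. If $\omega\in L^1(0,T;Y)$, then $S_T$ has Lebesgue measure zero. Moreover, for all sufficiently small $r>0$,
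\begin{equation}\label{eq:minkowski}
 \bigl|\{x:\dist(x,S_T)<r\}\bigr|\le C_{\alpha,p}\,\frac{\|\omega\|_{L^1(0,T;Y)}^p}{|\log r|^{p}} .
\end{equation}
\end{theorem}

The second theorem holds at all times, however many singularities have formed.

\begin{theorem}[Partial regularity beyond blow-up]\label{thm:weak}
Under Setup~\ref{setup:W}, let $u_0$ be smooth outside a closed null set. Assume one of the following:
\begin{enumerate}
\item $\nabla u\in L^1(0,T;L^{3,1}_\loc(\R^3))$;
\item $u$ is axisymmetric, possibly with swirl, or is independent of $x_3$, and $\nabla u\in L^1(0,T;L^{2,1}_\loc(\R^3))$.
\end{enumerate}
Then $S(t)$ has measure zero for every $t\in[0,T]$. Almost every trajectory consists of regular points for all $t\in[0,T]$, and \eqref{eq:vort} holds along it.
\end{theorem}

Neither uniqueness nor an energy inequality is assumed. Recall that $L^p_\loc\subset L^{n,1}_\loc$ for $p>n$.

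Both theorems rest on a criterion for one particle. For a continuous function $f$, define the pointwise Lipschitz constant
\[
 \fL_\rho f(x)=\sup_{0<|y-x|<\rho}\frac{|f(y)-f(x)|}{|y-x|}.
\]

\begin{theorem}[One-trajectory criterion]\label{thm:trajectory}
There is $\eps_*=\eps_*(\alpha)>0$ such that, under Setup~\ref{setup:C}, the following are equivalent for each trajectory $X(t)=X_t(a)$.
\begin{enumerate}
\item For some $r>0$, $\ \sup_{t<T}\|\omega(t)\|_{C^\alpha(B_r(X(t)))}<\infty$.
\item For some $\rho>0$, $\ \int_0^T\fL_\rho u(X(t),t)\dd t<\infty$.
\item For some $t_0<T$,
\[
 \liminf_{\rho\to0}\ \frac1\rho\int_{t_0}^T\bigl\|u(t)-u(X(t),t)\bigr\|_{L^\infty(B_\rho(X(t)))}\dd t<\eps_* .
\]
\end{enumerate}
\end{theorem}

Condition (iii) is an $\eps$-regularity criterion. It is invariant under both scalings of the Euler equations and under Galilean transformations. It contains no derivative of $u$, so it does not exclude in advance that singularities accumulate at the particle.

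For axisymmetric flows we write $u=u^re_r+u^\theta e_\theta+u^ze_3$. Without swirl, the hypothesis of Theorem~\ref{thm:weak} follows from the equation.

\begin{corollary}[Flows without swirl]\label{cor:noswirl}
Let $u_0\in C^{1,\alpha}\cap L^2$ be divergence-free and axisymmetric without swirl. Assume that $\omega_0$ is compactly supported and that $u_0$ is smooth away from the axis. Then \eqref{eq:euler} has a global axisymmetric weak solution with constant energy, which agrees with the classical solution on its lifespan and satisfies
\begin{equation}\label{eq:class}
 u\in L^\infty_\loc\bigl([0,\infty);L^2\cap L^\infty\bigr),\qquad
 \omega\in L^\infty_\loc\bigl([0,\infty);L^p\bigr)\quad\text{for some }2<p<\infty.
\end{equation}
Every axisymmetric weak solution with datum $u_0$ satisfying \eqref{eq:class} is, at each time $t\ge0$, smooth outside a closed null set.
\end{corollary}

The corollary applies to the blow-up data of \cite{BC26}. Its existence statement is standard, and such a continuation is announced in \cite{BC26} for their datum. The new part is the last assertion.

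With swirl, one velocity component decides whether the axis is regular.

\begin{theorem}[Regularity of the axis]\label{thm:axis}
Under Setup~\ref{setup:C}, let $u$ be axisymmetric, possibly with swirl. Then $\omega(t)$ is bounded in $C^\alpha(\{r<r_1\})$ uniformly for $t<T$, for some $r_1>0$, if and only if
\begin{equation}\label{eq:axis}
 \int_0^T\sup_{0<r<r_0,\ z\in\R}\Bigl|\frac{u^r}{r}\Bigr|\dd t<\infty\qquad\text{for some }r_0>0 .
\end{equation}
\end{theorem}

Thus, while \eqref{eq:axis} holds, singular circles cannot accumulate on the axis, whatever the flow does farther out.

\begin{remark}[The hypotheses of Theorem~\ref{thm:weak}]
Neither boundedness nor Sobolev regularity can simply be dropped. By Theorem~\ref{thm:weak}, whose proof is local, a solution that starts with zero vorticity almost everywhere keeps this property. In contrast, Cheskidov and Luo \cite{CL22} construct nonzero periodic weak solutions in $L^1_tW^{1,q}_x$, for any $q<\infty$, that start from rest. In the bounded solutions of Sz\'ekelyhidi \cite{Sze11}, a flat vortex sheet spreads into a layer of positive thickness.
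\end{remark}

\begin{remark}[What is not proved]
For general three-dimensional flows our results are conditional, since no a priori bound on $\omega$ in $L^1_tL^{3,1}_x$ is known. We do not prove that the exponent $3$ is optimal. Heuristically it is: a vortex ring of diameter $\ell$ that travels a unit distance contributes only $\ell^{3/p-1}$ to $\|\omega\|_{L^1_tL^p_x}$, so for $p<3$ infinitely many small rings could visit a dense set. Finally, we do not decide whether smooth axisymmetric data can blow up on the axis. Theorem~\ref{thm:axis} only says what such a singularity must do.
\end{remark}

Table~\ref{tab:comparison} compares these statements with the earlier criteria.

\begin{table}[ht]
\centering\small
\caption{Regularity criteria for the three-dimensional Euler equations.}
\label{tab:comparison}
\medskip
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
Work & Time-integrable quantity & Conclusion\\
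\midrule
\cite{BKM84} & Supremum of $|\omega|$ over $\R^3$ & No singular point\\
\cite{CW22} & Norm of $\omega$ of $L^\infty$ type on a ball & No singular point in the ball\\
Theorem~\ref{thm:trajectory} & Lipschitz constant at one particle & That particle is regular\\
Theorem~\ref{thm:first} & $\|\omega\|_{L^{3,1}}$ or $\|\omega\|_{L^p}$, $p>3$ & Singular set is null\\
Theorem~\ref{thm:weak} & Local $L^{3,1}$ norm of $\nabla u$ & Same, at all times, for bounded weak solutions\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Idea of the proof}

Consider a ball that moves with a particle, and let $g(t)$ be the largest relative velocity in the ball. We shrink the ball at a large multiple of the speed $g$, so that no fluid enters it. The flow outside still acts through the pressure. However, it induces a harmonic velocity inside, whose gradient at distance $d$ from the boundary is at most $Cg/d$. If the vorticity is weighted by a power of $d$, the retreat of the boundary produces a damping term of the same form with a larger constant. This gives an estimate that involves the outside flow only through $\int g\dd t$ (Section~\ref{sec:weighted}).

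A weak solution is not known to be smooth in the ball, so this a priori estimate does not apply directly. In Section~\ref{sec:short} we prove smoothness for a short time, by comparing $u$ with its own regularizations in the energy norm, one dyadic scale after another. The regularization preserves harmonic functions and has a compactly supported kernel. The pressure term in the comparison is then local.

In Section~\ref{sec:trajectory} we divide the lifetime of a particle into windows on which the integral of $\fL_\rho u$ is small. The weighted norm of $\omega$ in a much smaller ball is governed by its value at the center, which is in turn controlled by $\fL_\rho u$. Hence each window costs only a fixed factor in the radius, and the particle keeps a regular ball of radius
\[
 \rho_0\exp\Bigl(-C-C\int_0^T\fL_\rho u(X(t),t)\dd t\Bigr).
\]
The integral is finite for almost every particle, by a maximal inequality and incompressibility (Section~\ref{sec:partial}).

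\subsection{Notation}

We write $B_r(x)$ for the open ball and $B_r=B_r(0)$. The norm of $\nabla u(x)$ is the operator norm, so $|\omega|\le2|\nabla u|$. In $\R^n$ we use $\|h\|_{L^{n,1}}=\int_0^\infty|\{|h|>\lambda\}|^{1/n}\dd\lambda$. If $b$ is divergence-free and $h$ is rough, $b\cdot\nabla h$ means $\partial_k(b_kh)$. Constants $C$ depend only on the fixed exponents and kernels, unless stated otherwise.

\section{Weighted vorticity norms on a shrinking domain}\label{sec:weighted}

We treat balls and cylinders together. Let $x^\flat$ denote either $x$ or $(x_1,x_2)$, and use the same convention for $u^\flat$. Put $U_R=\{|x^\flat|<R\}$.

Fix an integer $k\ge0$ and $0<\alpha<1$. For a ball or cylinder $U$, let $d(x)=\dist(x,\partial U)$ and $D=\min\{d(x),d(y)\}$. Define $N(\omega;U)$ as the supremum of the quantities
\begin{equation}\label{eq:theta}
 d(x)^{1+j}|\nabla^j\omega(x)|\quad(0\le j\le k),\qquad
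 D^{1+k+\alpha}\,\frac{|\nabla^k\omega(x)-\nabla^k\omega(y)|}{|x-y|^\alpha}
\end{equation}
over distinct $x,y\in U$. It has the dimension of a velocity, and it is nondecreasing in $U$. Directly from the definition,
\begin{equation}\label{eq:shrink}
 N\bigl(\omega;B_{\theta\rho}(x)\bigr)\le\theta\rho\,|\omega(x)|+C_0\,\theta^{1+\alpha}N\bigl(\omega;B_{\rho/2}(x)\bigr),\qquad 0<\theta\le\tfrac14 .
\end{equation}

\begin{lemma}[Shrinking domain]\label{lem:weighted}
There is $M=M(k,\alpha)$ with the following property. Let $I=[t_0,t_1]$, and let $u\in L^\infty(I;C^{k+1,\alpha}(U_{R_0}))$ be a continuous divergence-free solution of \eqref{eq:vort}. Suppose that $|u^\flat|\le g(t)$ on $U_{R_0}$, where $g\in L^1(I)$. Let $\eta>0$, and suppose that
\[
 R(t):=R_0-M\int_{t_0}^t(g+\eta)\dd t'>0\quad\text{on }I .
\]
If $N(\omega(t_0);U_{R_0})\le\eta$, then $N(\omega(t);U_{R(t)})\le\eta$ for all $t\in I$.
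\end{lemma}

\begin{proof}
Write $N(t)=N(\omega(t);U_{R(t)})$ and $d=R(t)-|x^\flat|$.

\emph{The velocity.} Apply the interior Schauder estimate \cite{GT01} to $\Delta u^\flat=-(\curl\omega)^\flat$ on $B_{d(x)/2}(x)$. In the case of a cylinder, $\nabla u_3$ is a linear combination of the entries of $\nabla u^\flat$ and $\omega$, because $\Div u=0$. In both cases,
\begin{equation}\label{eq:schauder}
 |\nabla^{j}u|\le C\,\frac{g+N}{d^{j}},\qquad
 \frac{|\nabla^{j}u(x)-\nabla^{j}u(y)|}{|x-y|^\alpha}\le C\,\frac{g+N}{D^{j+\alpha}},\qquad 1\le j\le k+1 .
\end{equation}
For $|x-y|>D/4$, the second bound follows from the first. In the same way, the H\"older quotient of $\nabla^j\omega$ is at most $CND^{-1-j-\alpha}$ for every $j\le k$.

\emph{The vorticity.} For $j\le k$ we have $(\partial_t+u\cdot\nabla)\nabla^j\omega=F_j$, where $F_j$ is a sum of products of $\nabla^{i+1}u$ and $\nabla^{j-i}\omega$ with $0\le i\le j$. Thus
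\[
 |F_j|\le C(g+N)N\,d^{-2-j},\qquad
 \frac{|F_k(x)-F_k(y)|}{|x-y|^\alpha}\le C(g+N)N\,D^{-2-k-\alpha}.
\]

Along a trajectory, $d'\le-M(g+\eta)+g$. In particular, trajectories traced backward from $U_{R(t)}$ remain in the moving domain. Since $d$ is concave, we have $d\ge D$ on the segment joining two trajectories. By \eqref{eq:schauder}, the logarithmic derivative of their distance is at most $C(g+N)/D$ in absolute value.

Let $\Theta(t)$ be any one of the quantities \eqref{eq:theta}, evaluated along one or two trajectories; in the first case put $D=d$. The exponent of the weight is at least one, and $\Theta\le N$. Therefore, for almost every $t$,
\begin{equation}\label{eq:thetaODE}
 \Theta'\le\frac1D\Bigl(-(M-1)(g+\eta)\,\Theta+C_1(g+N)N\Bigr).
\end{equation}
Take $M=4C_1+1$. If $N\le2\eta$, then \eqref{eq:thetaODE} gives $\Theta'\le0$ whenever $\Theta\ge\eta$. Hence $N\le2\eta$ on $[t_0,t]$ implies $N\le\eta$ on $[t_0,t]$.

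\emph{Continuation.} The weights decrease along trajectories, and the unweighted norms of $u$ are bounded by hypothesis. So $\Theta'\le C_u$ for a constant depending on $u$, and $N(t+h)\le N(t)+C_uh$ for $h>0$. The bound $N\le\eta$ therefore extends in time steps of length $\eta/C_u$.
\end{proof}

\section{Short-time regularity of bounded weak solutions}\label{sec:short}

This section is needed only for weak solutions. Its localized relative energy argument is in the spirit of Wiedemann's work on compressible flows \cite{Wie18}, and its commutators are of the type introduced in \cite{CET94}.

\subsection{Local energy conservation}

We call a solution as in Setup~\ref{setup:W} \emph{conservative} if
\begin{equation}\label{eq:lee}
 \Bigl[\int\frac{|u|^2}2\varphi\dd x\Bigr]_{t'}^{t''}
 =\int_{t'}^{t''}\!\!\int\frac{|u|^2}2\partial_t\varphi+\Bigl(\frac{|u|^2}2+\pi\Bigr)u\cdot\nabla\varphi\dd x\dd t
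\end{equation}
for all $0\le t'<t''\le T$ and $\varphi\in C_c^\infty(\R^3\times[0,T])$. This property is preserved by rescaling. For a smooth curve $Z$, it is also preserved by the change of frame
\begin{equation}\label{eq:frame}
 u\mapsto u(x+Z(t),t)-Z'(t),\qquad \pi\mapsto\pi(x+Z(t),t)+Z''(t)\cdot x .
\end{equation}
The following fact is standard; compare \cite{CET94,DR00}.

\begin{lemma}[Energy conservation]\label{lem:energy}
Under Setup~\ref{setup:W}, if $\nabla u\in L^1_\loc(\R^3\times[0,T])$, then $u$ is conservative.
\end{lemma}

\begin{proof}
Mollify \eqref{eq:euler} in space, multiply by $\varphi u_\delta$, and integrate over $[t',t'']$. We obtain \eqref{eq:lee} for $(u_\delta,\pi_\delta)$, up to the integral of
$\bigl((u\otimes u)_\delta-u_\delta\otimes u_\delta\bigr):\nabla(\varphi u_\delta)$.
The first factor is bounded and tends to zero almost everywhere. The second converges in $L^1$. Let $\delta\to0$.
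\end{proof}

\subsection{A regularization that preserves harmonic functions}

For a kernel $H$, write $H_\delta=\delta^{-3}H(\cdot/\delta)$. Fix a radial $\phi\in C_c^\infty(B_1)$ with integral one. By the mean value property, there is $\Psi\in W^{1,1}$, supported in $B_1$, such that $h-\phi*h=\Psi*\Delta h$ for every $h$.

Fix an integer $n\ge4$, put $m=2n$ and $s=m-1$, and define
\begin{equation}\label{eq:Q}
 Q_\delta=(I-\phi_\delta*)^n=\delta^{m}K_\delta*\Delta^n,\qquad P_\delta=I-Q_\delta ,
\end{equation}
where $K\in W^{1,1}$ is the $n$-fold convolution power of $\Psi$. The operator $P_\delta$ has a smooth kernel. The kernels of $P_\delta$ and $Q_\delta$ are supported in $B_{n\delta}$.

Let $\delta_0$ be a power of two with $128n\delta_0\le1$, and let $\delta_j=2^{-j}\delta_0$. Abbreviate $P_j=P_{\delta_j}$, $Q_j=Q_{\delta_j}$, and $v_j=Q_ju$. Since these operators commute,
\begin{equation}\label{eq:telescope}
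 P_ju=P_0u+\sum_{i=1}^{j}\bigl(P_iv_{i-1}-P_{i-1}v_i\bigr).
\end{equation}

We shall use the following commutator bound. If $H\in W^{1,1}$ is supported in $B_n$ and $b$ is Lipschitz and divergence-free, then
\[
 [b\cdot\nabla,H_\delta*]h(x)=\int\bigl(b(x)-b(y)\bigr)\cdot\nabla H_\delta(x-y)\,h(y)\dd y .
\]
Hence, for every ball $B$,
\begin{equation}\label{eq:friedrichs}
 \|[b\cdot\nabla,H_\delta*]h\|_{L^2(B)}\le C\|\nabla b\|_{L^\infty(B+B_{n\delta})}\|h\|_{L^2(B+B_{n\delta})} .
\end{equation}

\subsection{Induction on scales}

\begin{proposition}[Decay of the small scales]\label{prop:scales}
For each $n\ge4$ there is $\eps_n>0$ with the following property. Let $u$ be conservative on $[0,1]$, and let $g(t)=\|u(t)\|_{L^\infty(B_1)}$. If
\[
 \|g\|_{L^3(0,1)}\le\eps_n,\qquad \|v_j(0)\|_{L^2(B_{7/8})}\le\eps_n\delta_j^s\quad(j\ge1),
\]
then $\|v_j(t)\|_{L^2(B_{5/8})}\le\delta_j^s$ for all $j\ge1$ and $t\in[0,1]$. Moreover, $u\in L^\infty(0,1;C^n(B_{1/2}))$.
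\end{proposition}

\begin{proof}
Write $\eps=\eps_n$ and $G=g+\sqrt\eps$. For a constant $M_0$ to be chosen, define
\[
 R_j(t)=\frac34+8n\delta_j-M_0\int_0^tG\dd t',\qquad a_j(t)=\|v_j(t)\|_{L^2(B_{R_j(t)})}.
\]
We choose $\eps$ after $M_0$, so that $M_0\int_0^1G\le1/16$. The constants $C$ below do not depend on $M_0$, $\eps$, or $j$. We prove by induction that
\begin{equation}\label{eq:induction}
 \int_0^1Ga_j^2\dd t\le\eps^2\delta_j^{2s}\quad(j\ge0),\qquad
 \sup_ta_j\le\sqrt\eps\,\delta_j^{s-1/2}\quad(j\ge1).
\end{equation}
We have $a_0\le Cg$ and $\int Gg^2\le2\eps^{5/2}$. So the case $j=0$ holds for small $\eps$.

Let $j\ge1$, and assume \eqref{eq:induction} for all smaller indices. Put $\delta=\delta_j$, $P=P_j$, $Q=Q_j$, and
\[
 w=Pu,\qquad v=Qu,\qquad \sigma=Q\pi,\qquad W=P_{j-1}u,\qquad z=u-W=v_{j-1}.
\]
Let $B\subset B'\subset B''$ be the centered balls of radii $R_j+\delta$, $R_j+2n\delta$, and $R_j+3n\delta$. Define
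\[
 \cA=\|z\|_{L^2(B'')}+\delta^m\|W\|_{H^m(B'')},\qquad
 \Lambda=g+\|W\|_{C^n(B'')}+\delta^{-5/2}\cA .
\]

\emph{The coarser scales.} For $i<j$ we have $R_i-R_j\ge4n\delta_i$. Therefore $B''+B_{2n\delta_i}\subset B_{R_i}$. Apply \eqref{eq:telescope} to $W$ and use Young's inequality:
\[
 \cA\le C\delta^mg+C\sum_{i<j}2^{-m(j-i)}a_i,\qquad
 \|W\|_{C^n(B'')}\le Cg+C\sum_{i<j}\delta_i^{-n-3/2}a_i .
\]
Recall that $a_0\le Cg$, $m>s$, and $s-n-2\ge1$. The induction hypothesis and Minkowski's inequality give
\begin{equation}\label{eq:coarse}
 \Lambda\le CG,\qquad \int_0^1G\cA^2\dd t\le C\eps^2\delta^{2s}.
\end{equation}

\emph{The relative energy.} The field $w$ is smooth in space and solves
\[
 \partial_tw+w\cdot\nabla w+\nabla P\pi=f,\qquad f:=[w\cdot\nabla,P]u-P(v\cdot\nabla u).
\]
Let $e=|v|^2/2=|u|^2/2-u\cdot w+|w|^2/2$. Combine \eqref{eq:lee} with \eqref{eq:euler} tested against $\varphi w$ and with the equation for $w$. This gives
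\begin{equation}\label{eq:relative}
 \partial_te+\Div(eu+\sigma v)=-v\cdot(v\cdot\nabla w)-v\cdot f,
\end{equation}
in the same integrated sense as \eqref{eq:lee}. We claim that, for almost every $t$,
\begin{equation}\label{eq:claims}
 \|v\|_{L^2(B')}\le C\cA,\qquad \|\nabla w\|_{L^\infty(B')}\le C\Lambda,\qquad
 \|\sigma\|_{L^2(B)}+\|f\|_{L^2(B)}\le C\Lambda\cA .
\end{equation}

We have $v=Qz+QW$, and $y:=w-W=Pz-QW$. By \eqref{eq:Q}, both have $L^2(B')$ norm at most $C\cA$. Also,
\[
 \|\nabla y\|_{L^\infty(B')}\le C\delta^{-5/2}\|z\|_{L^2(B'')}+C\|\nabla W\|_{L^\infty(B'')}.
\]
This proves the first two claims.

\emph{The pressure.} Since $\Delta\pi=-\partial_i\partial_k(u_iu_k)$, formula \eqref{eq:Q} gives
\[
 \sigma=-\delta^mK_\delta*\Delta^{n-1}\partial_i\partial_k(u_iu_k).
\]
The operator acting on $u_iu_k$ has its kernel supported in $B_{n\delta}$. Its symbol is bounded, being $\xi_i\xi_k|\xi|^{-2}(1-\hat\phi(\delta\xi))^n$ up to sign. Splitting off $W\otimes W$, we obtain
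\[
 \|\sigma\|_{L^2(B)}\le C\bigl\|(|u|+|W|)\,z\bigr\|_{L^2(B')}+C\delta^m\|\nabla^m(W\otimes W)\|_{L^2(B')}\le C\Lambda\cA .
\]
In the last term we used the Leibniz rule: in each product, one factor carries at most $n$ derivatives.

\emph{The residual.} Substituting $u=W+z$ and $w=W+y$, we find
\[
 f=[w\cdot\nabla,P]z+[y\cdot\nabla,P]W-[W\cdot\nabla,Q]W-P(v\cdot\nabla W)-P(v\cdot\nabla z).
\]
In $L^2(B)$, the first term is at most $C\Lambda\cA$ by \eqref{eq:friedrichs}. The second and fourth are at most $C(\|y\|_{L^2(B')}+\|v\|_{L^2(B')})\|\nabla W\|_{L^\infty(B')}$. The fifth is at most $C\delta^{-5/2}\|v\|_{L^2(B')}\|z\|_{L^2(B')}$, by Young's inequality. For the third, write
\[
 [W\cdot\nabla,Q]W=\delta^m[W\cdot\nabla,K_\delta*]\Delta^nW+\delta^mK_\delta*[W\cdot\nabla,\Delta^n]W .
\]
We apply \eqref{eq:friedrichs} to the first summand. The second involves products of $\nabla^lW$ and $\nabla^{m+1-l}W$ with $1\le l\le m$, and again one of the two orders is at most $n$. This proves \eqref{eq:claims}.

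\emph{Closing the induction.} Test \eqref{eq:relative} with the Lipschitz function $\chi=(R_j(t)+\delta-|x|)_+$. On $B$ we have $\chi\le1$, $|\nabla\chi|=1$, and $\partial_t\chi=-M_0G$. By \eqref{eq:claims} and \eqref{eq:coarse},
\begin{equation}\label{eq:closing}
 \int\chi e(t)\dd x+\frac{M_0-1}2\int_0^tGa_j^2\dd t'
 \le\eps^2\delta^{2s}+C\int_0^1\Lambda\cA^2\dd t\le C_2\,\eps^2\delta^{2s}.
\end{equation}
The choice $M_0=2C_2+1$ gives the first bound in \eqref{eq:induction}. Since $\chi\ge\delta$ on $B_{R_j}$, we also have $a_j^2\le2C_2\eps^2\delta^{2s-1}$. This gives the second bound for small $\eps$.

Finally, $\chi\ge1/16$ on $B_{5/8}$. So \eqref{eq:closing} yields $\|v_j(t)\|_{L^2(B_{5/8})}\le C\eps\delta_j^s\le\delta_j^s$. The $C^n$ bound follows from \eqref{eq:telescope} and the boundedness of $u$.
\end{proof}

\subsection{Smoothness}

The threshold $\eps_n$ depends on $n$. We now remove this dependence.

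\begin{lemma}[Short-time smoothness]\label{lem:smooth}
There is an absolute constant $\bar\eps>0$ with the following property. Let $u$ be conservative on $[0,1]$, with $u(0)\in C^\infty(B_1)$. If
\[
 \|u\|_{L^3(0,1;L^\infty(B_1))}\le\bar\eps,\qquad \|\nabla^7\omega(0)\|_{L^\infty(B_1)}\le\bar\eps,
\]
then every spatial derivative of $u$ is bounded on $B_{1/4}\times[0,1]$.
\end{lemma}

\begin{proof}
Take first $n=4$. By \eqref{eq:Q} and $\Delta u=-\curl\omega$, we have $\|v_j(0)\|_{L^2(B_{7/8})}\le C\bar\eps\,\delta_j^8$. For small $\bar\eps$, Proposition~\ref{prop:scales} shows that $u$ is Lipschitz in space on $B_{1/2}\times[0,1]$, with some constant $L\ge1$. By weak continuity, $u$ is continuous there. If $\bar\eps<1/8$, a trajectory $X$ that meets $\overline{B_{1/4}}$ stays in $B_{3/8}$ for all $t\in[0,1]$.

Now fix such a trajectory and any $n\ge4$. Consider the following property of a time $t'$: for some $r>0$ and some $C'<\infty$,
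\begin{equation}\label{eq:besov}
 \|Q_\delta u(t')\|_{L^2(B_r(X(t')))}\le C'\delta^s\quad\text{for all small dyadic }\delta .
\end{equation}
It holds at $t'=0$. Suppose that it holds at $t'$, and let $0<\tau\le\min\{\eps_n,1\}/(8L)$ with $t'+\tau\le1$.

For a small dyadic $\rho$, choose a smooth curve $Z$ with $Z(t')=X(t')$ and $|Z'-X'|\le L\rho$. On $[t',t'+\tau]$ we have $|Z-X|\le\rho/8$, and $|u-Z'|\le3L\rho$ on $B_\rho(Z)$. By \eqref{eq:frame}, the field
\[
 \tilde u(x,t)=\frac\tau\rho\Bigl[u\bigl(Z(t'+\tau t)+\rho x,\,t'+\tau t\bigr)-Z'(t'+\tau t)\Bigr]
\]
is conservative. It satisfies $|\tilde u|\le\eps_n$ on $B_1$, and
\[
 \|Q_j\tilde u(0)\|_{L^2(B_{7/8})}\le C'\tau\rho^{s-5/2}\delta_j^s .
\]
For small $\rho$, Proposition~\ref{prop:scales} applies. It gives \eqref{eq:besov} at $t'+\tau$, and a $C^n$ bound in a tube around $X$ on $[t',t'+\tau]$. Finitely many steps cover $[0,1]$. By compactness, $u$ is bounded in $C^n(B_{1/4})$ uniformly in time.
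\end{proof}

\section{Propagation along one trajectory}\label{sec:trajectory}

We treat the two classes together.

\begin{setup}[A marked particle]\label{setup:particle}
We are in one of the following cases.
\begin{itemize}
\item[(C)] The solution is as in Setup~\ref{setup:C}, and $N$ is the norm of Section~\ref{sec:weighted} with exponents $(0,\alpha)$. Time intervals ending at $T$ are open at $T$.
\item[(W)] The solution is as in Setup~\ref{setup:W} and is conservative, and $u(t)$ is continuous near $X(t)$ for almost every $t$. The norm $N$ has exponents $(7,1/2)$, and $\alpha$ stands for $1/2$.
\end{itemize}
Here $X$ is an absolutely continuous curve with $X'=u(X,t)$ almost everywhere. We write $N(t;\rho)=N\bigl(\omega(t);B_\rho(X(t))\bigr)$.
\end{setup}

\subsection{One time window}

\begin{proposition}[One window]\label{prop:window}
There is $\eps_0=\eps_0(\alpha)\in(0,1/8]$ with the following property. Under Setup~\ref{setup:particle}, let $\rho,\eta>0$, and suppose that
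\begin{equation}\label{eq:window}
 N(t_0;\rho)\le\eta,\qquad
 \int_{t_0}^{t_1}\Bigl(\|u(t)-X'(t)\|_{L^\infty(B_\rho(X(t)))}+\eta\Bigr)\dd t\le\eps_0\rho .
\end{equation}
In case \textup{(W)}, suppose also that $u(t_0)\in C^\infty(B_\rho(X(t_0)))$. Then $N(t;\rho/2)\le\eta$ for $t\in[t_0,t_1]$. In case \textup{(W)}, every spatial derivative of $u$ is bounded on $B_{\rho/2}(X(t))$, uniformly for $t\in[t_0,t_1]$.
\end{proposition}

\begin{proof}
\emph{Case \textup{(C)}.} The field $u(x+X(t),t)-X'(t)$ solves \eqref{eq:vort}. Apply Lemma~\ref{lem:weighted} to it with $R_0=\rho$, and take $M\eps_0\le1/2$.

\emph{Case \textup{(W)}.} Choose a smooth curve $Z$ with $Z(t_0)=X(t_0)$ and $\int_{t_0}^{t_1}|Z'-X'|\le\eps_0\rho$, and pass to the frame \eqref{eq:frame}. Let $R_0=7\rho/8$ and $g(t)=\|u(t)\|_{L^\infty(B_{R_0})}$. Then
\[
 N(\omega(t_0);B_{R_0})\le\eta,\qquad \int_{t_0}^{t_1}(g+\eta)\dd t\le2\eps_0\rho .
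\]

Divide $[t_0,t_1]$ into closed intervals $J_1,\dots,J_l$ of equal length $\tau$. Put
\[
 \gamma_i=\Bigl(\frac1\tau\int_{J_i}g^3\Bigr)^{1/3},\qquad
 \kappa_i=\frac{2\tau}{\bar\eps}(\gamma_i+\eta),\qquad
 R_i=R_{i-1}-\kappa_i-M\int_{J_i}(g+\eta).
\]
The function $g$ is bounded, so its averages over the intervals $J_i$ converge to $g$ in $L^3$ as $l\to\infty$. Hence $\sum_i\tau\gamma_i\to\int g$. For large $l$ we have $\sum_i\kappa_i\le6\eps_0\rho/\bar\eps$. If $(6/\bar\eps+2M)\eps_0\le1/8$, then $R_l\ge3\rho/4$.

Suppose that, at the left endpoint $t'$ of $J_i$, the velocity is smooth in $B_{R_{i-1}}$ and $N(\omega(t');B_{R_{i-1}})\le\eta$. Let $|x_0|\le R_{i-1}-\kappa_i$ and $\varrho=\kappa_i/2$. On $B_\varrho(x_0)$ we have $|\nabla^7\omega(t')|\le\eta\varrho^{-8}$. Therefore
\[
 \tilde u(x,t)=\frac\tau\varrho\,u(x_0+\varrho x,\,t'+\tau t)
\]
satisfies
\[
 \|\tilde u\|_{L^3(0,1;L^\infty(B_1))}\le\frac{\tau\gamma_i}{\varrho}\le\bar\eps,\qquad
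 \|\nabla^7\tilde\omega(0)\|_{L^\infty(B_1)}\le\frac{\tau\eta}{\varrho}\le\bar\eps .
\]
By Lemma~\ref{lem:smooth} and compactness, every spatial derivative of $u$ is bounded on $B_{R_{i-1}-\kappa_i}\times J_i$. Lemma~\ref{lem:weighted} now applies on this set. It gives $N(\omega(t);B_{R_i})\le\eta$ for $t\in J_i$.

We may therefore proceed to $J_{i+1}$. In the original frame $B_{\rho/2}(X(t))\subset B_{3\rho/4}(Z(t))$, and the proposition follows.
\end{proof}

Note that $\|u\|_{L^\infty}$ affects the number $l$ of steps, but not the constant $\eps_0$.

\subsection{Iteration}

\begin{proposition}[Radius of regularity]\label{prop:radius}
Under Setup~\ref{setup:particle}, let $\cL(t)=\fL_{\rho_*}u(X(t),t)$ for some $\rho_*>0$, and suppose that $\cL\in L^1(0,T)$. Let $0<\rho_0\le\rho_*$ satisfy
\begin{equation}\label{eq:start}
 N(0;\rho_0)\le2\rho_0\bigl(|\omega_0(X(0))|+1/T\bigr),
\end{equation}
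and in case \textup{(W)} let $u_0\in C^\infty(B_{\rho_0}(X(0)))$. Put
\[
 \rho=\rho_0\exp\Bigl(-C-C\int_0^T\cL\dd t\Bigr),\qquad C=C(\alpha).
\]
Then $\omega(t)$ is bounded in $C^\alpha(B_\rho(X(t)))$ uniformly in $t$. In case \textup{(W)}, all the points $(X(t),t)$ with $0\le t\le T$ are regular.
\end{proposition}

By \eqref{eq:shrink}, condition \eqref{eq:start} holds for every sufficiently small $\rho_0$, provided in case (W) that $u_0$ is smooth near $X(0)$. In case (C), $\rho_0$ can be chosen independently of $X(0)$.

\begin{proof}
Let $\fm(t)=|\omega(X(t),t)|+1/T$. Fix $\theta\le1/4$ with $4C_0\theta^\alpha\le1$, and put $\rho_i=\theta^i\rho_0$. Starting from $t_0=0$, we construct times $t_i$ such that
\begin{equation}\label{eq:invariant}
 N(t_i;\rho_i)\le2\rho_i\,\fm(t_i).
\end{equation}
Given $t_i<T$, let $t_{i+1}$ be the largest time not exceeding $T$ for which
\begin{equation}\label{eq:stopping}
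 \int_{t_i}^{t_{i+1}}\cL\dd t\le\frac{\eps_0}3,\qquad (t_{i+1}-t_i)\,\fm(t_i)\le\frac{\eps_0}3 .
\end{equation}
We have $\|u-X'\|_{L^\infty(B_{\rho_i}(X))}\le\rho_i\cL$. So \eqref{eq:window} holds with radius $\rho_i$ and $\eta=2\rho_i\fm(t_i)$, and Proposition~\ref{prop:window} gives
\[
 N(t;\rho_i/2)\le2\rho_i\,\fm(t_i),\qquad t_i\le t\le t_{i+1}.
\]
In particular, \eqref{eq:vort} holds along $X$ on this window. Since $|\nabla u(X,t)|\le\cL(t)$, it follows that
\begin{equation}\label{eq:m}
 \tfrac12\fm(t_i)\le\fm(t)\le2\cL(t)+1/T\qquad\text{for almost every }t\in[t_i,t_{i+1}],
\end{equation}
and the first inequality holds for every such $t$. If $t_{i+1}<T$, then \eqref{eq:shrink} yields
\[
 N(t_{i+1};\theta\rho_i)\le\theta\rho_i\,\fm(t_{i+1})+4C_0\theta^{1+\alpha}\rho_i\,\fm(t_{i+1})\le2\rho_{i+1}\,\fm(t_{i+1}).
\]
This is \eqref{eq:invariant} for $i+1$.

It remains to count the windows. If $t_{i+1}<T$, one of the inequalities \eqref{eq:stopping} is an equality. In either case, by \eqref{eq:m},
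\[
 \int_{t_i}^{t_{i+1}}(2\cL+1/T)\dd t\ge\eps_0/6 .
\]
Hence $T$ is reached after at most $1+6\eps_0^{-1}\bigl(1+2\int_0^T\cL\bigr)$ windows. On the $i$-th window, $\omega$ is bounded in $C^\alpha(B_{\rho_i/4}(X(t)))$. This gives the stated radius. In case (W), the finitely many tubes provided by Proposition~\ref{prop:window} cover a relatively open neighborhood of the curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trajectory}]
If (i) holds, the interior Schauder estimate and the energy bound show that $u$ is uniformly Lipschitz on $B_{r/2}(X(t))$. This gives (ii). If (ii) holds, then (iii) holds for $t_0$ close to $T$.

Assume (iii) with $\eps_*=\eps_0/6$. For each $t<T$, the quotient $\rho^{-1}\|u-X'\|_{L^\infty(B_\rho(X))}$ tends to $|\nabla u(X,t)|$ as $\rho\to0$. By Fatou's lemma, $\int_{t_0}^T|\nabla u(X,t)|\dd t\le\eps_*$. Equation \eqref{eq:vort} then gives $|\omega(X(t_0),t_0)|\le2|\omega(X(t),t)|$ on $[t_0,T)$. Integrating in time, we obtain
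\[
 (T-t_0)\,|\omega(X(t_0),t_0)|\le4\eps_* .
\]
By \eqref{eq:shrink}, for all small $\rho$,
\[
 N(t_0;\rho)\le\eta:=\frac{5\eps_*\rho}{T-t_0}.
\]
By (iii), we can choose such a $\rho$ for which \eqref{eq:window} holds on $[t_0,T)$. Proposition~\ref{prop:window} gives (i).
\end{proof}

\section{Proof of the partial regularity theorems}\label{sec:partial}

\subsection{The maximal inequality}

The next lemma goes back to Calder\'on and Stein \cite{Ste81}; see also \cite{BCD21}. We include the short proof.

\begin{lemma}[Pointwise Lipschitz constant]\label{lem:maximal}
Let $n\in\{2,3\}$, and let $f$ be a function on $\R^n$ with $\nabla f\in L^{n,1}$ or $\nabla f\in L^p$, $n<p<\infty$. Then $f$ has a continuous representative, and respectively
\[
 \|\fL_1f\|_{L^{n,\infty}}\le C\|\nabla f\|_{L^{n,1}},\qquad \|\fL_1f\|_{L^p}\le C_p\|\nabla f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The Riesz potential bound and the fact that $|x|^{1-n}\in L^{n/(n-1),\infty}$ give
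\begin{equation}\label{eq:osc}
 \operatorname*{osc}_{B}f\le C\|\mathbf 1_B\nabla f\|_{L^{n,1}}
\end{equation}
for every ball $B$. In particular, $f$ is continuous. If $\fL_1f(x)>\lambda$, there is therefore a ball $B$ centered at $x$, of radius at most $2$, with
\[
 \lambda^n|B|\le C\|\mathbf 1_B\nabla f\|_{L^{n,1}}^n .
\]
For disjoint sets $E_i$, Minkowski's inequality gives $\sum_i\|\mathbf 1_{E_i}h\|^n_{L^{n,1}}\le\|h\|^n_{L^{n,1}}$. The first bound now follows from Vitali's covering lemma.

For the second, take $n<q<p$. By \eqref{eq:osc} and H\"older's inequality, $(\fL_1f)^q$ is bounded by a multiple of the Hardy--Littlewood maximal function of $|\nabla f|^q$. The maximal operator is bounded on $L^{p/q}$.
\end{proof}

\subsection{The blow-up time}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The Calder\'on--Zygmund inequality gives $\|\nabla u\|_Y\le C\|\omega\|_Y$. By \eqref{eq:osc} and the energy bound, $u\in L^1(0,T;L^\infty)$. Hence $X_t$ converges uniformly, as $t\to T$, to a continuous map $X_T$. Each $X_t$ preserves Lebesgue measure. Testing with compactly supported continuous functions, we see that $X_T$ does as well.

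Define
\[
 \mathcal G(a)=\int_0^T\fL_1u(X_t(a),t)\dd t .
\]
The space $L^{p,\infty}$ is normable. By Minkowski's inequality, incompressibility, and Lemma~\ref{lem:maximal},
\begin{equation}\label{eq:G}
 \|\mathcal G\|_{L^{p,\infty}}\le C\int_0^T\|\fL_1u(t)\|_{L^{p,\infty}}\dd t\le C\|\omega\|_{L^1(0,T;Y)} .
\end{equation}
Choose $\rho_0\le1$ so that \eqref{eq:start} holds for every particle. If $\mathcal G(a)<\infty$, Proposition~\ref{prop:radius} gives
\[
 \dist(X_T(a),S_T)\ge\rho_0\,e^{-C-C\mathcal G(a)} .
\]
For sufficiently small $r$, it follows that
\[
 \bigl|\{x:\dist(x,S_T)<r\}\bigr|
 =\bigl|\{a:\dist(X_T(a),S_T)<r\}\bigr|
 \le\Bigl|\Bigl\{a:\mathcal G(a)>\frac{|\log r|}{2C}\Bigr\}\Bigr| .
\]
Together with \eqref{eq:G}, this proves \eqref{eq:minkowski}. Letting $r\to0$, we obtain $|S_T|=0$.
\end{proof}

\subsection{Weak solutions}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:energy}, $u$ is conservative. We use the following result of DiPerna and Lions \cite{DL89}: a bounded divergence-free field in $L^1(0,T;W^{1,1}_\loc)$ has a flow $X_t$ such that $t\mapsto X_t(a)$ is an absolutely continuous integral curve for almost every $a$, and $X_t$ preserves Lebesgue measure for every $t$.

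Since $|X_t(a)-a|\le T\|u\|_{L^\infty}$, Fubini's theorem shows that
\begin{equation}\label{eq:fubini}
 \int_0^T|h(X_t(a),t)|\dd t<\infty\quad\text{for almost every }a,\qquad\text{if }h\in L^1_\loc(\R^3\times[0,T]).
\end{equation}
It also shows that changing $u$ on a null set does not affect almost every integral curve. We claim that, for almost every $a$, there is $\rho_*>0$ with
\begin{equation}\label{eq:finite}
 \int_0^T\fL_{\rho_*}u(X_t(a),t)\dd t<\infty .
\end{equation}

\emph{The general case.} Under (i), apply Lemma~\ref{lem:maximal} with $n=3$ to $u$ multiplied by smooth cutoffs. Since $L^{3,\infty}\subset L^1_\loc$, we obtain $\fL_1u\in L^1_\loc(\R^3\times[0,T])$. Now \eqref{eq:fubini} gives \eqref{eq:finite}.

\emph{The planar case.} If $u$ is independent of $x_3$, use the same argument with $n=2$.

\emph{The axisymmetric case.} Along a trajectory, $|(\log r)'|=|u^r/r|\le|\nabla u|$. By \eqref{eq:fubini}, almost every trajectory stays in one of the sets
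\[
 E_l=\{r\ge1/l,\ |x|\le l\},\qquad l\in\mathbb N .
\]
Let $U(r,z)=(u^r,u^\theta,u^z)$. Its gradient belongs to $L^1_tL^{2,1}_\loc$ in the open half-plane $r>0$. On $E_l$,
\[
 \fL_{1/(2l)}u\le\fL_{1/(2l)}U+Cl\,\|u\|_{L^\infty},
\]
where the first term on the right is computed in the half-plane. By Lemma~\ref{lem:maximal} with $n=2$, the function $\mathbf 1_{E_l}\fL_{1/(2l)}u$ is integrable. Apply \eqref{eq:fubini} for each $l$. This proves \eqref{eq:finite}.

\emph{Conclusion.} For almost every $a$, \eqref{eq:finite} holds and $u_0$ is smooth near $a$. By Proposition~\ref{prop:radius}, the point $(X_t(a),t)$ is then regular for every $t\in[0,T]$, and so \eqref{eq:vort} holds along the trajectory. Therefore $|S(t)|=|X_t^{-1}(S(t))|=0$ for every $t$.
\end{proof}

\section{Axisymmetric flows}

\subsection{Continuation of flows without swirl}

\begin{proof}[Proof of Corollary~\ref{cor:noswirl}]
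If \eqref{eq:class} holds, then $\nabla u\in L^\infty_tL^p_x$ on bounded time intervals, and the pressure belongs to $L^\infty_tL^2_x$. The last assertion is therefore a case of Theorem~\ref{thm:weak}(ii). It remains to construct one such solution.

Mollify $u_0$ with a radial kernel. The resulting data are smooth and axisymmetric without swirl, so they generate global smooth solutions $u^n$ \cite{UY68,Dan07}. Their initial vorticities have uniformly bounded supports and $C^\alpha$ norms, and they vanish on the axis. Hence $|\omega^n(0)|\le Cr^\alpha$. The transported quantity $q^n=\omega^n\cdot e_\theta/r$ is thus bounded in $L^p(\R^3)$, uniformly in $n$ and $t$, for any fixed $p$ with $2<p<2/(1-\alpha)$. In the rest of the proof, constants may depend on $u_0$.

Let $\mathcal R(t)$ be the maximum of $1$ and $\sup\{|x|:\omega^n(x,t)\ne0\}$. Split the Biot--Savart kernel at unit distance and integrate by parts in the far part, as in the velocity interpolation estimate of \cite{BC26}. We obtain
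\[
 |u^n(x)|\le C\|u^n\|_{L^2}+C\int_{|x-y|<2}\frac{r_y|q^n(y)|}{|x-y|^2}\dd y .
\]
Let $d_\pm^2=(r_x\pm r_y)^2+(z_x-z_y)^2$. The angular integral of $|x-y|^{-2}$ equals $2\pi/(d_-d_+)$, and $d_+\ge r_y$. The conjugate exponent $p'$ is less than $2$, so H\"older's inequality gives
\[
 \|u^n\|_{L^\infty}\le C+C\sup_x\int_{d_-<2}\frac{|q^n|}{d_-}\,r_y\dd r_y\dd z_y\le C\mathcal R .
\]
Therefore $\mathcal R(t)\le Ce^{Ct}$. On bounded time intervals, $u^n$ is bounded in $L^2\cap L^\infty$, and $\omega^n$ and $\nabla u^n$ are bounded in $L^p$.

Since $\partial_tu^n$ is bounded in $H^{-1}$, a subsequence converges in $C_tL^2_\loc$ to a weak solution satisfying \eqref{eq:class}. The energy flux of the limit is integrable, so its energy is constant by Lemma~\ref{lem:energy}. Finally, if $u$ denotes the classical solution, then on its lifespan
\[
 \|u^n(t)-u(t)\|_{L^2}\le\|u^n(0)-u_0\|_{L^2}\exp\int_0^t\|\nabla u\|_{L^\infty}\dd t' .
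\]
Hence the limit agrees with $u$ there.
\end{proof}

\subsection{Regularity of the axis}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
Suppose that $\omega$ is uniformly bounded in $C^\alpha$ near the axis. The interior Schauder estimate and the energy bound then control $\nabla u$ in a smaller cylinder. Since $|u^r/r|\le|\nabla u|$, \eqref{eq:axis} follows.

Conversely, let $a(t)$ be the integrand in \eqref{eq:axis}. The axis is invariant under the flow. On it, $\omega$ is parallel to $e_3$ and $|\partial_3u_3|\le2a$. By \eqref{eq:vort}, on the axis,
\[
 |\omega|\le\Omega-1,\qquad\text{where}\quad \Omega:=1+\|\omega_0\|_{L^\infty}\exp\Bigl(2\int_0^Ta\dd t\Bigr).
\]
Let $M=M(0,\alpha)$ be the constant of Lemma~\ref{lem:weighted}. Choose $t_0<T$ such that
\[
 \int_{t_0}^T(a+\Omega)\dd t\le\min\Bigl\{\frac14,\frac1{4M}\Bigr\}.
\]
We use the cylinders $U_R=\{r<R\}$. Since $\omega(t_0)\in C^\alpha(\R^3)$, there is $\rho\le r_0/2$ such that
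\[
 |\omega(t_0)|\le\Omega\ \text{ on }U_{2\rho},\qquad N(\omega(t_0);U_\rho)\le\rho\Omega .
\]

By Stokes' theorem, the circulation $\Gamma=ru^\theta$ satisfies $|\Gamma(t_0)|\le\Omega r^2/2$ on $U_{2\rho}$. A particle at radius $r<\rho$ at a time $t\in[t_0,T)$ was at radius at most $e^{1/4}r$ at time $t_0$. Since $\Gamma$ is transported, $|u^\theta|\le\Omega r$ on $U_\rho\times[t_0,T)$. The horizontal velocity therefore satisfies
\[
 |u^\flat|\le g(t):=\rho\,(a(t)+\Omega)\quad\text{on }U_\rho .
\]
Apply Lemma~\ref{lem:weighted} with $R_0=\rho$ and $\eta=\rho\Omega$. We have $M\int_{t_0}^T(g+\eta)\le\rho/2$, so $N(\omega(t);U_{\rho/2})\le\rho\Omega$ for $t_0\le t<T$. Hence $\omega(t)$ is bounded in $C^\alpha(U_{\rho/4})$ uniformly for $t<T$.
\end{proof}

\end{document}
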